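\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[T1]{fontenc}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Cl}{{\mathcal Cl}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Tc}{{\mathcal T}}
\newcommand{\Uc}{{\mathcal U}}
\newcommand{\Vc}{{\mathcal V}}
\newcommand{\Wc}{{\mathcal W}}
\newcommand{\sh}{{\rm sh}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{\Large\bf A short proof of the idempotent and fusion formulas\\
for the Sergeev superalgebra}
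\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kashuba, Molev and Serganova expressed a complete set of primitive
idempotents of the Sergeev superalgebra through its Jucys--Murphy elements
and gave a fusion formula for the spectral projections of these elements.
We derive both results from the defining relations. The spectrum is read
off from the coefficient of the identity in a product of $R$-matrices.
Neither seminormal forms nor the classification of the simple modules are
used, and the classification comes out of the proof.
\end{abstract}

\section{Introduction}
\label{sec:int}

The {\em Sergeev superalgebra} $\Sc_n=\CC\Sym_n\ltimes\Cl_n$ is generated
by the permutations $w\in\Sym_n$, which are even, and by the odd generators
$c_1,\dots,c_n$ of the {\em Clifford superalgebra} $\Cl_n$, with
\[
c_a^2=-1,\qquad c_ac_b=-c_bc_a\quad(a\ne b),\qquad w\,c_a=c_{w(a)}\,w.
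\]
It goes back to Sergeev~\cite{s:ta}, and its {\em Jucys--Murphy elements}
$x_1,\dots,x_n$ are due to Nazarov~\cite{n:ys}. All our modules are
finite-dimensional and $\mathbb Z_2$-graded. As usual, we do not
distinguish a module from its parity shift.

Kashuba, Molev and Serganova~\cite{kms:jm} attached an explicit polynomial
$e_{\Uc}$ in $x_1,\dots,x_n$ to each standard shifted barred tableau $\Uc$.
Their main theorem says that the products of the $e_{\Uc}$ with suitable
Clifford idempotents form a complete set of orthogonal primitive
idempotents, and it identifies the left ideals which these generate
\cite[Prop.~2.2, Thm~2.3]{kms:jm}. They also obtained $e_{\Uc}$ by a
{\em fusion procedure} \cite[Thm~4.1]{kms:jm}. We give short proofs of these
three statements in Proposition~\ref{prop:idemp} and
Theorems~\ref{thm:prim} and~\ref{thm:fusion}. The seminormal bases of
\cite[Sec.~3]{kms:jm} are not discussed here.

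The proofs in \cite{kms:jm} presuppose the representation theory of
$\Sc_n$: the classification and dimensions of the simple modules, the
construction of the seminormal modules, and their decomposition into simple
ones \cite{hks:da,n:ys,ww:ls}. The independent work of Li and
Shi~\cite{ls:sb} also begins with explicit modules, as does the recent
$q$-version by Jing, Kashuba, Liu, Molev and Zhang~\cite{jklmz:fp}. Vershik
and Sergeev~\cite{vs:na} reach the spectrum by another route, through
centralizers and branching for chains of superalgebras. By contrast, the only
result we quote is the structure of the complex Clifford superalgebras.

The idea is easiest to see for the symmetric group. Let
$e\in\CC\Sym_{n-1}$ be a nonzero joint spectral projection of the first
$n-1$ Jucys--Murphy elements, with the eigenvalues $\si_1,\dots,\si_{n-1}$.
Molev's version of the fusion procedure \cite{m:fp} rests on the identity
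\[
e\,\Big(1+\frac{(1,n)}{u-\si_1}\Big)\cdots
\Big(1+\frac{(n-1,n)}{u-\si_{n-1}}\Big)
=F(u)\,\frac{e}{u-x_n},\qquad
F(u)=u\prod_{a=1}^{n-1}\Big(1-\frac1{(u-\si_a)^2}\Big),
\]
where now $x_n=(1,n)+\dots+(n-1,n)$. This identity is normally applied once
the spectrum of $x_n$ is known. However, it also {\em determines} that
spectrum. Let $\tau$ denote the coefficient of the identity permutation.
When the left hand side is expanded, every term other than $e$ moves $n$, so
that $\tau\big(e\,(u-x_n)^{-1}\big)=\tau(e)/F(u)$. Since $\tau$ is positive
on nonzero idempotents, the eigenvalues of $x_n$ on the image of $e$ are
exactly the zeros of $F(u)$. We carry this out for $\Sc_n$ in
Sec.~\ref{sec:jm}. The computation behind the identity
(Lemma~\ref{lem:step}) also bounds the dimensions of modules from below,
which gives primitivity in Sec.~\ref{sec:sm}. The fusion formula and its
constant then follow in Sec.~\ref{sec:fp} without further calculation.

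Several ingredients have appeared before. Lemma~\ref{lem:res} is equivalent
to \cite[Lemma~4.2]{kms:jm}, which has a precursor in \cite{n:ci}. We prove
it by the same induction, with a shorter inductive step; cf.~\cite{jklmz:fp}.
Traces of powers of Jucys--Murphy elements were related to Kerov's transition
measure by Biane~\cite{b:rs}. For Hecke algebra versions see
\cite{imo:ih,io:ra}, and for strict partitions see \cite{h:ds,kor:ct,p:rw}.
Such generating series also control spectra in Heisenberg categorification
\cite{bs:ih,bsw:hk}. In Sec.~\ref{sec:sm} we use the intertwiners of
\cite{n:ys}, the up and down operators of Stanley~\cite{s:dp} and
Fomin~\cite{f:dg}, and the final dimension count of \cite{kms:jm}. Our
contribution is to apply $\tau$ to the fusion product at the outset, and to
show that this makes all prior knowledge of $\Sc_n$-modules unnecessary.

\section{Jucys--Murphy idempotents}
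\label{sec:jm}

The elements $w\,c_{a_1}\cdots c_{a_k}$ with $w\in\Sym_n$ and
$a_1<\dots<a_k$ form a basis of $\Sc_n$. Together with their negatives they
form a group, and inversion in this group extends to a linear
anti-automorphism $*$ of $\Sc_n$. Let $\tau(y)$ be the coefficient of $1$ in
$y\in\Sc_n$; this is compatible with the embeddings
$\CC=\Sc_0\subset\Sc_1\subset\cdots$. Right multiplication by $y$ has trace
$2^n\,n!\,\tau(y)$, and so
\begin{equation}\label{dim}
\dim\Sc_n\,e=2^n\,n!\;\tau(e)\qquad\text{for every idempotent }e\in\Sc_n.
\end{equation}

For $a\ne b$ put $p_{ab}=(a,b)$ and $q_{ab}=(a,b)\,c_ac_b=-q_{ba}$. These two
elements anticommute and square to $1$; in particular, they are fixed by $*$.
Hence the rational functions
\[
\vp_{ab}(u,v)=1-\frac{p_{ab}}{u-v}+\frac{q_{ab}}{u+v}
\]
of \cite{n:ys,n:ci} satisfy
\begin{equation}\label{unit}
\vp_{ab}(u,v)\,\vp_{ba}(v,u)=A(u,v),\qquad
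A(u,v):=1-\frac1{(u-v)^2}-\frac1{(u+v)^2}.
\end{equation}
The Jucys--Murphy elements are
\[
x_b=\sum_{a<b}\,(p_{ab}+q_{ab}),\qquad b=1,\dots,n;
\]
the summand is written as $\sqrt2\,t_{ab}\,c_b$ in \cite{kms:jm}. This
summand anticommutes with $c_b$ and commutes with the other Clifford
generators, so that
\begin{equation}\label{xc}
x_b\,c_b=-c_b\,x_b,\qquad x_b\,c_a=c_a\,x_b\quad(a\ne b).
\end{equation}
As $x_b$ also commutes with $\Sym_{b-1}$, it commutes with $\Sc_{b-1}$. Thus
$x_1,\dots,x_n$ commute with each other. In the regular representation,
$p_{ab}$ and $q_{ab}$ are signed permutation matrices of order two. So $x_b$
is a real symmetric matrix and is diagonalizable. For
$\ka_1,\dots,\ka_a\in\CC$ let $e(\ka_1,\dots,\ka_a)\in\Sc_a$ be the
polynomial in $x_1,\dots,x_a$ which projects onto their joint eigenspace with
these eigenvalues. It is zero if this eigenspace is zero, and it equals $1$
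for $a=0$.

For $a\leqslant b$ consider the partial sums
$x_b^{(a)}=\sum_{k<a}(p_{kb}+q_{kb})$, so that $x_b^{(1)}=0$ and
$x_b^{(b)}=x_b$.

\begin{lemma}\label{lem:step}
Let $a<b$ and let $\xi$ be a vector of an $\Sc_n$-module with
$x_a\xi=\ka\,\xi$. Then for $u\ne\pm\ka$ we have
\[
\big(u-x_b^{(a)}\big)\,\vp_{ba}(u,\ka)\,\xi=\big(u-x_b^{(a+1)}\big)\,\xi.
\]
\end{lemma}

\begin{proof}
We have $x_b^{(a)}=p_{ab}\,x_a\,p_{ab}$. By \eqref{xc}, this element
multiplies $p_{ab}\,\xi$ by $\ka$ and $q_{ab}\,\xi$ by $-\ka$. Therefore,
\[
\big(u-x_b^{(a)}\big)\Big(\xi-\frac{p_{ab}\,\xi}{u-\ka}
-\frac{q_{ab}\,\xi}{u+\ka}\Big)
=\big(u-x_b^{(a)}-p_{ab}-q_{ab}\big)\,\xi.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:res}
For $e=e(\ka_1,\dots,\ka_{n-1})$ we have the identity of rational functions
in $u$:
\[
(u-x_n)\,e\,\vp_{1n}(\ka_1,u)\cdots\vp_{n-1,n}(\ka_{n-1},u)
=u\,A(u,\ka_1)\cdots A(u,\ka_{n-1})\,e.
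\]
\end{lemma}

\begin{proof}
Write $e_a=e(\ka_1,\dots,\ka_a)$ and $f_a=\vp_{na}(u,\ka_a)$. Since $f_a$
commutes with $\Sc_{a-1}$, we have $f_ae_a=e_{a-1}f_ae_a$. So
Lemma~\ref{lem:step} with $\xi=e_a$ gives
\[
\big(u-x_n^{(a+1)}\big)\,e_a=\big(u-x_n^{(a)}\big)\,e_{a-1}f_ae_a,
\]
and by induction on $a$ this equals $u\,f_1\cdots f_a\,e_a$. Take $a=n-1$ and
apply $*$, which fixes $x_n$, $e$ and all $f_a$, to get
$(u-x_n)\,e=u\,e\,f_{n-1}\cdots f_1$. Now use \eqref{unit}.
\end{proof}

We next recall the combinatorial notation of \cite{kms:jm}. A strict
partition $\la\Vdash n$ with $\ell(\la)$ parts is identified with its shifted
diagram, which consists of the boxes $(i,j)$ with $i\leqslant j<i+\la_i$. The
{\em content} of such a box is $\si=j-i$, and its {\em signed contents} are
the numbers $\pm\sqrt{\si(\si+1)}$. Thus a diagonal box has one signed
content and any other box has two. Denote by $\la^+$ and $\la^-$ the sets of
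signed contents of the addable and of the removable boxes of $\la$,
respectively. An addable box in row $i\leqslant\ell(\la)+1$ has content
$\la_i$, and it exists if and only if $i=1$ or $\la_{i-1}\geqslant\la_i+2$.
Hence the contents of distinct addable boxes differ by at least $2$.

A {\em standard tableau} of shape $\la$ is a filling of $\la$ with
$1,\dots,n$ which increases along rows and down columns. Let $g_\la$ be the
number of them. Putting bars on any set of non-diagonal entries produces a
{\em standard barred tableau} $\Uc$; there are $2^{n-\ell(\la)}g_\la$ of
these. Let $\ka_a(\Uc)$ be the signed content of the box containing $a$,
taken negative precisely when $a$ is barred. The sequence
$\ka(\Uc)=(\ka_1(\Uc),\dots,\ka_n(\Uc))$ determines $\Uc$ box by box. Set
$e_\varnothing=1$ and
\begin{equation}\label{murphy}
e_{\Uc}=e_{\Vc}\prod_{z\in\mu^+,\ z\ne\ka_n(\Uc)}\ \frac{x_n-z}{\ka_n(\Uc)-z},
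\end{equation}
where $\Vc$ is $\Uc$ without the box containing $n$, and $\mu=\sh(\Vc)$ is
its shape.

\begin{lemma}\label{lem:zeros}
If $\Vc$ is a standard barred tableau of shape $\mu$, then
\[
F_\mu(u):=u\prod_{a}A\big(u,\ka_a(\Vc)\big)
=\frac{\prod_{z\in\mu^+}(u-z)}{\prod_{z\in\mu^-}(u-z)},
\]
and this fraction is in lowest terms.
\end{lemma}

\begin{proof}
Put $h_\si=u^2-\si(\si+1)$. If $\ka^2=\si(\si+1)$, then
\begin{equation}\label{afact}
A(u,\ka)=\frac{(u^2-\ka^2)^2-2(u^2+\ka^2)}{(u^2-\ka^2)^2}
=\frac{h_{\si-1}\,h_{\si+1}}{h_\si^2}.
\end{equation}
Since $h_{-1}=h_0$, the product along each row telescopes to give
\[
F_\mu(u)=u\prod_{i=1}^{\ell(\mu)}\frac{h_{\mu_i}}{h_{\mu_i-1}}.
\]
A factor $h_{\mu_i}$ cancels exactly when $\mu_{i-1}=\mu_i+1$. This is also
exactly when row $i$ cannot be lengthened and row $i-1$ cannot be shortened.
So the surviving factors $h_\si$ correspond to the addable non-diagonal boxes
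in the numerator, and to the removable boxes in the denominator. If $1$ is
not a part of $\mu$, the factor $u$ accounts for the addable diagonal box.
Otherwise there is no such box, and $u$ reduces the factor $h_0=u^2$ of the
denominator to $u$.
\end{proof}

\begin{prop}\label{prop:idemp}
The projection $e(\ka_1,\dots,\ka_n)$ is nonzero if and only if
$(\ka_1,\dots,\ka_n)=\ka(\Uc)$ for a standard barred tableau $\Uc$, and then
it equals $e_{\Uc}$. In particular, the $e_{\Uc}$ for the tableaux with $n$
boxes are nonzero pairwise orthogonal idempotents with sum $1$, and
\[
x_a\,e_{\Uc}=e_{\Uc}\,x_a=\ka_a(\Uc)\,e_{\Uc},\qquad a=1,\dots,n.
\]
\end{prop}

\begin{proof}
The case $n=0$ is trivial. By induction, we may assume that
$(\ka_1,\dots,\ka_{n-1})=\ka(\Vc)$ for a standard barred tableau $\Vc$ of some
shape $\mu$, and that $e(\ka(\Vc))=e_{\Vc}\ne0$. Decompose
$e_{\Vc}=\sum_z e(\ka(\Vc),z)$ over the eigenvalues $z$ of $x_n$. Then
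Lemma~\ref{lem:res} reads
\begin{equation}\label{main}
e_{\Vc}\,\vp_{1n}(\ka_1,u)\cdots\vp_{n-1,n}(\ka_{n-1},u)
=F_\mu(u)\sum_{z}\frac{e(\ka(\Vc),z)}{u-z}.
\end{equation}
Expand the product on the left. Every term other than $e_{\Vc}$ is a
combination of elements $w\,(a_1,n)\cdots(a_k,n)\,c$ with $w\in\Sym_{n-1}$,
$c\in\Cl_n$, $k\geqslant1$ and $a_1<\dots<a_k<n$. The permutation here takes
$n$ to $w(a_k)\ne n$, so $\tau$ vanishes on all these terms. Hence
\begin{equation}\label{trace}
\frac{\tau(e_{\Vc})}{F_\mu(u)}=\sum_{z}\frac{\tau\big(e(\ka(\Vc),z)\big)}{u-z}.
\end{equation}
By \eqref{dim}, $\tau$ does not vanish on nonzero idempotents. Comparing the
poles and using Lemma~\ref{lem:zeros}, we find that $e(\ka(\Vc),z)\ne0$ if
and only if $z\in\mu^+$. These values of $z$ correspond to the extensions
$\Uc$ of $\Vc$ by one box. Finally, the product in \eqref{murphy} is a
polynomial in $x_n$ which equals $1$ at $\ka_n(\Uc)$ and $0$ at the other
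points of $\mu^+$. Thus $e_{\Uc}=e(\ka(\Uc))$.
\end{proof}

\begin{example}
We have
\[
\frac1{F_{(2)}(u)}=\frac13\Big(\frac1u+\frac1{u-\sqrt6}+\frac1{u+\sqrt6}\Big),
\qquad
\frac1{F_{(2,1)}(u)}=\frac12\Big(\frac1{u-\sqrt6}+\frac1{u+\sqrt6}\Big).
\]
So an idempotent $e_{\Vc}$ of shape $(2)$, for which $\tau=1/2$, splits in
$\Sc_3$ into three idempotents with $\tau=1/6$. The one of shape $(2,1)$
splits in $\Sc_4$ into two idempotents of shape $(3,1)$ with $\tau=1/12$.
\end{example}

\section{Primitive idempotents and simple modules}
\label{sec:sm}

Let $\la\Vdash n$ and write $\ell=\ell(\la)$ and $m=\lfloor\ell/2\rfloor$.
The superalgebra $\Cl_\ell$ is simple, and its simple module has dimension
$2^{\ell-m}$; see e.g. \cite[Ch.~12]{k:lp}. So a nonzero $\Cl_\ell$-module is
faithful and has dimension at least $2^{\ell-m}$. The identity of $\Cl_\ell$
is a sum of $2^m$ nonzero orthogonal even idempotents, for instance, of the
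products $\prod_{a=1}^m(1\pm i\,c_{2a-1}c_{2a})/2$.

For a standard barred tableau $\Uc$ of shape $\la$, let
$\Cl^{\Uc}\cong\Cl_\ell$ be generated by the $c_d$, where $d$ runs over the
diagonal entries of $\Uc$. Fix any decomposition
$1=\Ec^{\Uc}_1+\dots+\Ec^{\Uc}_{2^m}$ of the above kind in $\Cl^{\Uc}$. By
\eqref{xc},
\begin{equation}\label{flip}
c_a\,e(\ka_1,\dots,\ka_a,\dots,\ka_n)=e(\ka_1,\dots,-\ka_a,\dots,\ka_n)\,c_a.
\end{equation}
Hence $e_{\Uc}$ commutes with $\Cl^{\Uc}$, and the elements
\[
e^{(r)}_{\Uc}=\Ec^{\Uc}_r\,e_{\Uc},\qquad r=1,\dots,2^m,
\]
are orthogonal idempotents with sum $e_{\Uc}$.

\begin{lemma}\label{lem:bound}
Let $M$ be an $\Sc_n$-module such that $e_{\Uc}M\ne0$ for some $\Uc$ of shape
$\la$. Then $e^{(r)}_{\Wc}M\ne0$ for all $\Wc$ of shape $\la$ and all $r$,
and
\[
\sum_{\sh(\Wc)=\la}\dim e_{\Wc}M\geqslant2^{n-m}g_\la.
\]
\end{lemma}

\begin{proof}
It is enough to show that $\dim e_{\Wc}M$ is the same for all
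$2^{n-\ell}g_\la$ tableaux $\Wc$ of shape $\la$. Indeed, each $e_{\Wc}M$ is
then a nonzero $\Cl^{\Wc}$-module, and both claims follow.

By \eqref{flip}, we need only consider tableaux $\Tc$ without bars. Put
$s_a=(a,a+1)$. Unless $\Tc$ is filled in row by row, some entry $a+1$ lies in
a higher row than $a$. Then $s_a\Tc$ is standard and has fewer inversions
when read by rows. So it suffices to embed $e_{\Tc}M$ into $e_{s_a\Tc}M$
whenever $\Tc$ and $s_a\Tc$ are both standard.

In this case the boxes of $a$ and $a+1$ are both addable to the diagram
occupied by $1,\dots,a-1$, so their contents differ by at least $2$. For
$\al=\ka_a(\Tc)$ and $\be=\ka_{a+1}(\Tc)$ this gives $\al\ne\pm\be$ and, by
\eqref{afact}, $A(\al,\be)\ne0$. Set $\psi(u,v)=s_a\,\vp_{a+1,a}(u,v)$. Then
$\psi(\al,\be)\,\psi(\be,\al)=A(\al,\be)$ by \eqref{unit}, so
$\psi(\be,\al)$ is invertible. Lemma~\ref{lem:step} with $b=a+1$ says that
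\begin{equation}\label{inter}
(u-x_a)\,\psi(u,\ka)\,\xi=s_a\,(u-x_{a+1})\,\xi
\qquad\text{if}\quad x_a\xi=\ka\,\xi.
\end{equation}
Take $\xi\in e_{\Tc}M$ and put $\eta=\psi(\be,\al)\,\xi$. Relation
\eqref{inter} with $u=\be$ gives $x_a\eta=\be\,\eta$. We may therefore apply
it to $\eta$ with $u=\al$:
\[
s_a\,(\al-x_{a+1})\,\eta=A(\al,\be)\,(\al-x_a)\,\xi=0.
\]
So $x_{a+1}\eta=\al\,\eta$. The remaining $x_b$ commute with $\psi(\be,\al)$,
and hence $\eta\in e_{s_a\Tc}M$.
\end{proof}

We also need Schur's identity. To keep the argument self-contained, we
include its proof by the method of \cite{f:dg,s:dp}.

\begin{lemma}\label{lem:schur}
We have $\sum_{\la\Vdash n}2^{n-\ell(\la)}g_\la^2=n!$.
\end{lemma}

\begin{proof}
Define two operators on the linear span of all shifted diagrams. Let $D$
delete one box in all possible ways. Let $R$ add one box in all possible
ways, with weight $1$ for a diagonal box and $2$ otherwise. A diagram
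$\nu\ne\mu$ occurs in $DR\,\mu$ or in $RD\,\mu$ only if it differs from $\mu$
by moving one box. It then occurs in both, via $\mu\cup\nu$ and $\mu\cap\nu$
respectively, with the weight of the box $\nu\setminus\mu$. The coefficient of
$\mu$ in $(DR-RD)\,\mu$ is $|\mu^+|-|\mu^-|$. This equals $1$ by
Lemma~\ref{lem:zeros}, since $F_\mu(u)/u\to1$ as $u\to\infty$. Thus
$DR-RD=1$, and $D\varnothing=0$ implies $D^nR^n\varnothing=n!\,\varnothing$.
On the other hand,
$R^n\varnothing=\sum_{\la\Vdash n}2^{n-\ell(\la)}g_\la\,\la$ and
$D^n\la=g_\la\,\varnothing$.
\end{proof}

\begin{thm}\label{thm:prim}
For each $\la\Vdash n$ there is a unique simple $\Sc_n$-module $U^\la$ on
which the joint eigenvalues of $x_1,\dots,x_n$ are the sequences $\ka(\Uc)$
with $\sh(\Uc)=\la$. Its dimension is $2^{n-m}g_\la$, where
$m=\lfloor\ell(\la)/2\rfloor$. Moreover,
\begin{equation}\label{dec}
\Sc_n=\bigoplus_{\la\Vdash n}\ \bigoplus_{\sh(\Uc)=\la}\
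\bigoplus_{r=1}^{2^m}\ \Sc_n\,e^{(r)}_{\Uc}
\qquad\text{and}\qquad
\Sc_n\,e^{(r)}_{\Uc}\cong U^{\sh(\Uc)}.
\end{equation}
Thus the $e^{(r)}_{\Uc}$ form a complete set of orthogonal primitive
idempotents, and the $U^\la$ are all the simple modules.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:idemp}, the $e^{(r)}_{\Uc}$ are orthogonal
idempotents with sum $1$, which gives the direct sum. They are nonzero by
Lemma~\ref{lem:bound} with $M=\Sc_n$. Let $\sh(\Uc)=\la$ and let $L$ be a
simple quotient of $\Sc_n\,e^{(r)}_{\Uc}$. The image of $e^{(r)}_{\Uc}$
generates $L$ and is fixed by $e_{\Uc}$. So $e_{\Uc}L\ne0$, and
Lemma~\ref{lem:bound} yields
\begin{equation}\label{ineq}
\dim\Sc_n\,e^{(r)}_{\Uc}\geqslant\dim L\geqslant
\sum_{\sh(\Wc)=\la}\dim e_{\Wc}L\geqslant2^{n-m}g_\la.
\end{equation}
Sum over all $\Uc$ and $r$. On the left we get $\dim\Sc_n=2^n\,n!$. By
Lemma~\ref{lem:schur}, on the right we get
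\[
\sum_{\la\Vdash n}2^{n-\ell(\la)}g_\la\cdot2^m\cdot2^{n-m}g_\la=2^n\,n!
\]
as well. So equality holds throughout \eqref{ineq}. This means that
$\Sc_n\,e^{(r)}_{\Uc}$ is simple of dimension $2^{n-m}g_\la$ and is
annihilated by the $e_{\Wc}$ with $\sh(\Wc)\ne\la$. By
Lemma~\ref{lem:bound}, it has exactly the stated eigenvalues.

Now let $M$ be any simple module with these eigenvalues. By the same lemma,
$e^{(r)}_{\Uc}M$ contains a nonzero homogeneous vector $\xi$ for every $\Uc$
of shape $\la$ and every $r$. The map $y\mapsto y\,\xi$ is a nonzero
homomorphism $\Sc_n\,e^{(r)}_{\Uc}\to M$ of simple modules, hence an
isomorphism. This proves both the uniqueness of $U^\la$ and the second part
of \eqref{dec}.
\end{proof}

In particular, $\dim\Sc_n\,e_{\Uc}=2^ng_\la$ for $\sh(\Uc)=\la$, and
\eqref{dim} gives
\begin{equation}\label{taue}
\tau(e_{\Uc})=\frac{g_\la}{n!}.
\end{equation}

\begin{remark}
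Our labels agree with those of \cite{kms:jm}, where $U^\la$ is the simple
constituent of a module generated by joint eigenvectors with the eigenvalues
$\ka(\Tc)$, $\sh(\Tc)=\la$. They also agree with any labelling which obeys
the classical branching rule and dimension formula. Indeed, the eigenvalues
show that $U^\mu$ occurs in the restriction of $U^\la$ to $\Sc_{n-1}$ if and
only if $\mu\subset\la$. If there are at least two such $\mu$, then $\la$ is
their union. Otherwise $\la=(k,k-1,\dots,j)$, and the only two diagrams of
this form with the same $\mu$ are $(3)$ and $(2,1)$. Their modules have the
different dimensions $8$ and $4$.
\end{remark}

\section{Fusion formula}
\label{sec:fp}

Consider Nazarov's rational function \cite{n:ys,n:ci}
\[
\Phi(u_1,\dots,u_n)=\prod_{1\leqslant a<b\leqslant n}\vp_{ab}(u_a,u_b),
\]
with the pairs $(a,b)$ ordered lexicographically.

\begin{thm}\label{thm:fusion}
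Let $\Uc$ be a standard barred tableau of shape $\la\Vdash n$ and put
$\ka_a=\ka_a(\Uc)$. Then the substitutions $u_1=\ka_1,\dots,u_n=\ka_n$ can be
made in $\Phi$ one after another, and
\[
\Phi(u_1,\dots,u_n)\big|_{u_1=\ka_1}\big|_{u_2=\ka_2}\cdots\big|_{u_n=\ka_n}
=\frac{n!}{g_\la}\,e_{\Uc}.
\]
\end{thm}

\begin{proof}
In view of \eqref{taue}, we have to show that the value is
$e_{\Uc}/\tau(e_{\Uc})$. This is clear for $n=1$, and we use induction, with
$\Vc$ and $\mu$ as in \eqref{murphy}. Factors with disjoint pairs of indices
commute, so
\[
\Phi(u_1,\dots,u_{n-1},u)=\Phi(u_1,\dots,u_{n-1})\,
\vp_{1n}(u_1,u)\cdots\vp_{n-1,n}(u_{n-1},u).
\]
While $u$ remains a variable, the factors $\vp_{an}(u_a,u)$ are regular at
$u_a=\ka_a$. Hence, by the induction hypothesis and \eqref{main}, the first
$n-1$ substitutions produce
\[
\frac{F_\mu(u)}{\tau(e_{\Vc})}\,\sum_{z\in\mu^+}\frac{e(\ka(\Vc),z)}{u-z}.
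\]
Since $\ka_n$ is a simple zero of $F_\mu(u)$, this function is regular at
$u=\ka_n$ with the value $F'_\mu(\ka_n)\,e_{\Uc}/\tau(e_{\Vc})$. Taking
residues at $\ka_n$ in \eqref{trace}, we get
$\tau(e_{\Vc})/F'_\mu(\ka_n)=\tau(e_{\Uc})$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{b:rs}
P. Biane, {\it Representations of symmetric groups and free probability},
Adv. Math. {\bf 138} (1998), 126--181.

\bibitem{bs:ih}
J. Brundan and A. Savage,
{\it Isomeric Heisenberg and Kac--Moody categorification I},
arXiv:2511.18587.

\bibitem{bsw:hk}
J. Brundan, A. Savage and B. Webster,
{\it Heisenberg and Kac--Moody categorification}, arXiv:1907.11988.

\bibitem{f:dg}
S. Fomin, {\it Duality of graded graphs},
J. Algebraic Combin. {\bf 3} (1994), 357--404.

\bibitem{hks:da}
D. Hill, J. Kujawa and J. Sussan,
{\it Degenerate affine Hecke--Clifford algebras and type $Q$ Lie
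superalgebras}, Math. Z. {\bf 268} (2011), 1091--1158.

\bibitem{h:ds}
A. Hora, {\it Dynamical spin limit shape of Young diagram and spin
Jucys--Murphy elements for symmetric groups}, arXiv:2309.06059.

\bibitem{imo:ih}
A. P. Isaev, A. I. Molev and A. F. Os'kin,
{\it On the idempotents of Hecke algebras}, arXiv:0804.4214.

\bibitem{io:ra}
A. P. Isaev and O. Ogievetsky,
{\it Representations of $A$-type Hecke algebras}, arXiv:0912.3701.

\bibitem{jklmz:fp}
N. Jing, I. Kashuba, M. Liu, A. Molev and J. Zhang,
{\it Fusion procedure for the Hecke--Clifford superalgebra},
arXiv:2611.39520.

\bibitem{kms:jm}
I. Kashuba, A. Molev and V. Serganova,
{\it On the Jucys--Murphy method and fusion procedure for the Sergeev
superalgebra}, arXiv:2502.18096.

\bibitem{k:lp}
A. Kleshchev, {\it Linear and projective representations of symmetric groups},
Cambridge University Press, 2005.

\bibitem{kor:ct}
H. Kvinge, C. O. O\u{g}uz and M. Reeks,
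{\it The center of the twisted Heisenberg category, factorial Schur
$Q$-functions, and transition functions on the Schur graph},
arXiv:1712.09626.

\bibitem{ls:sb}
S. Li and L. Shi,
{\it Seminormal bases of cyclotomic Hecke--Clifford algebras},
arXiv:2502.15170.

\bibitem{m:fp}
A. I. Molev, {\it On the fusion procedure for the symmetric group},
Rep. Math. Phys. {\bf 61} (2008), 181--188.

\bibitem{n:ys}
M. Nazarov, {\it Young's symmetrizers for projective representations of the
symmetric group}, Adv. Math. {\bf 127} (1997), 190--257.

\bibitem{n:ci}
M. Nazarov, {\it Capelli identities for Lie superalgebras},
Ann. Sci. \'Ecole Norm. Sup. {\bf 30} (1997), 847--872.

\bibitem{p:rw}
L. Petrov, {\it Random walks on strict partitions},
J. Math. Sci. {\bf 168} (2010), 437--463.

\bibitem{s:ta}
A. N. Sergeev, {\it The tensor algebra of the identity representation as a
module over the Lie superalgebras $\mathfrak{Gl}(n,m)$ and $Q(n)$},
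Math. USSR-Sb. {\bf 51} (1985), 419--427.

\bibitem{s:dp}
R. P. Stanley, {\it Differential posets},
J. Amer. Math. Soc. {\bf 1} (1988), 919--961.

\bibitem{vs:na}
A. M. Vershik and A. N. Sergeev,
{\it A new approach to the representation theory of the symmetric groups. IV.
$\mathbb Z_2$-graded groups and algebras}, arXiv:0801.2496.

\bibitem{ww:ls}
J. Wan and W. Wang,
{\it Lectures on spin representation theory of symmetric groups},
arXiv:1110.0263.

\end{thebibliography}

\end{document}
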